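\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bm}{\mathbf{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\allowdisplaybreaks

\title[Willmore curves with arbitrary boundary data]{Willmore curves with arbitrary Navier data in $\R^2$ and arbitrary Dirichlet data in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the solutions of the planar Navier problem for Willmore curves for all boundary curvatures and order them by energy. In every dimension we characterize the Dirichlet data that admit infinitely many noncongruent solutions.
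\end{abstract}

\maketitle

\section{Introduction}

A Willmore curve, or free elastica, is a smooth regular curve $\gamma:[0,1]\to\R^n$ which is critical for
$$
W(\gamma)=\frac12\int_\gamma\kappa_\gamma^2
$$
without any constraint on its length. We write $W'(\gamma)=0$, and we identify curves that differ by an increasing reparametrization. Fix points $A\neq B$. The Navier problem in $\R^2$ prescribes the signed curvature at the end points,
\begin{equation}\label{Nav}
W'(\gamma)=0,\qquad \gamma(0)=A,\ \gamma(1)=B,\qquad \kappa_\gamma(0)=\kappa_1,\ \kappa_\gamma(1)=\kappa_2,
\end{equation}
and the Dirichlet problem in $\R^n$ prescribes the unit tangents,
\begin{equation}\label{Dir}
W'(\gamma)=0,\qquad \gamma(0)=A,\ \gamma(1)=B,\qquad \frac{\gamma'(0)}{\|\gamma'(0)\|}=V_1,\ \frac{\gamma'(1)}{\|\gamma'(1)\|}=V_2 .
\end{equation}

Deckelnick and Grunau \cite{DG1,DG2} studied these problems for graphs with symmetric data. The work closest to ours is Mandel's paper \cite{Man}. For $\kappa_1=\kappa_2$ its main theorem counts the solutions of \eqref{Nav} in each of a sequence of classes, identifies the solution of least energy and decides which solutions are symmetric. For $\kappa_1\ne\kappa_2$ it is shown there that infinitely many solutions exist, but they are not counted. Mandel also reduced both planar problems to scalar equations, found infinitely many solutions of \eqref{Dir} for certain symmetric planar data, and asked whether the two problems have infinitely many solutions when $n\ge3$. Other work on planar elasticae with two-point conditions includes explicit formulas \cite{Lin}, a reduction to one variable \cite{BW}, minimality results \cite{BJ,MW} and the pinned problem with fixed length \cite{Yos}.

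We extend all three parts of Mandel's main theorem to arbitrary $\kappa_1,\kappa_2$, and we answer his question. The case $\kappa_1=\kappa_2=0$ is contained in \cite{Man}. In every other case a reflection and a reversal of the curve allow us to assume $\kappa_1>0$ and $\kappa_1\geq|\kappa_2|$. The solutions are then sorted as follows.

\begin{defn}
A planar Willmore curve with $\kappa_\gamma(0)\neq0$ has order $m\ge1$ if its curvature has exactly $m-1$ critical points strictly between its first zero and the end point. If the curvature has no zero, the order is $1$.
\end{defn}

As in \cite[Proposition 2]{Man}, a curve is axially symmetric if its curvature is even with respect to the arc-length midpoint, and pointwise symmetric if it is odd. We put
\begin{gather*}
F(z):=\int_0^z\frac{t^2\,dt}{\sqrt{1-t^4}},\qquad c:=F(1)\approx0.59907,\qquad \ell:=2c,\\
\omega:=\int_0^1\frac{dt}{\sqrt{1-t^4}}\approx1.31103 .
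\end{gather*}
For $\rho\in[-1,1]$ and $m\in\Z$ let $\sigma_m:=(-1)^{m+1}\rho$, and for $m\ge1$ let
\begin{equation}\label{mu}
\mu_m:=\max_{0\le z\le1}\,2z\Big(\big(m\ell-F(z)-F(\sigma_mz)\big)^2+(1-\rho)^2z^2\Big)^{1/2}.
\end{equation}

\begin{thm}\label{T1}
Let $\kappa_1>0$, $\rho:=\kappa_2/\kappa_1\in[-1,1]$ and $K:=\kappa_1\|B-A\|$. Then $0<\mu_1<\mu_2<\ldots\to\infty$. Let $m_0$ be the first index with $\mu_{m_0}\ge K$.
\begin{itemize}
\item[(i)] Problem \eqref{Nav} has
\begin{itemize}
\item[(a)] exactly two solutions $\gamma_m^+,\gamma_m^-$ of order $m$ if $K<\mu_m$,
\item[(b)] exactly one solution $\gamma_m^+=\gamma_m^-$ of order $m$ if $K=\mu_m$,
\item[(c)] no solution of order $m$ if $K>\mu_m$.
\end{itemize}
There is a single exception. If $m\ge2$, $\sigma_m=1$ and $K=\mu_{m-1}$, then only $\gamma_m^-$ has order $m$, and $\gamma_m^+$ stands for the solution of order $m-1$.
\item[(ii)] For all $m\ge m_0$ we have
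$$W(\gamma_m^+)\le W(\gamma_m^-)\le W(\gamma_{m+1}^+).$$
The first inequality is an equality if and only if $K=\mu_m$, the second if and only if $\sigma_m=-1$. In particular $\gamma_{m_0}^+$ is the unique solution of least energy.
\item[(iii)] If $|\rho|<1$, no solution is axially or pointwise symmetric. If $|\rho|=1$, the nonsymmetric solutions are exactly the pairs $\gamma_m^-,\gamma_{m+1}^+$ with $\sigma_m=-1$ and $K<\mu_m$. All other solutions, among them $\gamma_{m_0}^+$, are axially symmetric for $\rho=1$ and pointwise symmetric for $\rho=-1$.
\end{itemize}
\end{thm}

\begin{rem}
For $\rho=1$ we have $\mu_{2k}=2kC$ and $\mu_{2k+1}=M_k$ in the notation of \cite{Man}, where $C=2\ell$. For $k\geq1$ the class $\mathcal F_k$ of that paper consists of the orders $2k$ and $2k+1$. For $\rho=-1$ and odd $m$ the threshold is $\mu_m=2(m^2\ell^2+4)^{1/2}$.
\end{rem}

We turn to \eqref{Dir}. Let $\theta_i\in[0,\pi]$ be the angle between $V_i$ and $B-A$, and let $\psi\in[0,\pi]$ be the angle between $V_1$ and $V_2$. Two critical angles appear. With $\lambda:=\omega/c\approx2.18844$ they are defined by
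$$
\theta_*:=2\arctan(\lambda/\pi)\approx69.7^\circ,\qquad \psi_*=\lambda\cos^2(\psi_*/2),\quad\psi_*\approx76.9^\circ .
$$

\begin{thm}\label{T2}
Let $n\ge2$. Problem \eqref{Dir} has only finitely many solutions up to congruence, possibly none, if one of the following holds:
\begin{itemize}
\item[(a)] $\max\{\theta_1,\theta_2\}>\pi/2$,
\item[(b)] $\max\{\theta_1,\theta_2\}=\psi=\pi/2$ and $\theta_*<\min\{\theta_1,\theta_2\}<\pi/2$,
\item[(c)] $\theta_1=\theta_2=\pi/2$ and $\psi_*\le\psi<\pi$.
\end{itemize}
In all other cases it has a sequence of solutions whose energies tend to infinity.
\end{thm}

Cases (b) and (c) do not occur in the plane, where the criterion for infinitely many solutions is simply $\theta_1,\theta_2\le\pi/2$. Theorem \ref{T2} does not give the number of solutions in the finite cases, and we leave that question open.

For the Navier problem in space, the planar solutions already realize any two end curvatures. One may prescribe a torsion as well.

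\begin{thm}\label{T3}
Let $A\neq B$ in $\R^3$, $\kappa_1,\kappa_2>0$ and $\tau\in\R$. There are Willmore curves from $A$ to $B$ of arbitrarily large energy with curvature $\kappa_1$ and torsion $\tau$ at $A$ and curvature $\kappa_2$ at $B$.
\end{thm}

Like \cite{Lin,Man}, we search for solutions among the arcs of explicitly known curves. The new ingredient for Theorem \ref{T1} is a concavity property of $F$. For Theorem \ref{T2} we use that a long, almost planar Willmore curve slowly turns about its axis. When a tangent is perpendicular to the chord, only a limited amount of turning is available, and this produces $\theta_*$ and $\psi_*$.

Section \ref{S2} describes all Willmore curves. Section \ref{S3} contains the proofs of Theorems \ref{T1} and \ref{T3}, and Section \ref{S4} the proof of Theorem \ref{T2}. Some expansions are derived in Appendix A and a finiteness result is proved in Appendix B.

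\section{Preliminaries}\label{S2}

The description of elasticae by a spherical pendulum and its conserved quantities is classical; see \cite{LS,Sin,Miu} for the general theory. Let $T$ be the unit tangent as a function of arc length. The Euler--Lagrange equation says that
$$J:=T''+\tfrac32\|T'\|^2T$$
is constant. It follows that
\begin{equation}\label{pend}
\|T'\|^2=2J\cdot T,\qquad T''=J-3(J\cdot T)T,\qquad W=J\cdot(B-A).
\end{equation}
For $J=0$ the curve is a segment. Otherwise $T$ stays in the span of $T(0),T'(0),J$, and after a similarity the curve lies in $\C\times\R$ with $J=(0,2)$. For $T=(w,u)$ we get
\begin{equation}\label{ode}
w''=-6uw,\qquad u''=2-6u^2,\qquad |w|^2+u^2=1,\qquad |w'|^2+u'^2=4u .
\end{equation}
The solution extends to $\R$. The function $u$ is nonnegative and periodic, and its minimum is at most $3^{-1/2}$. After a shift and a rotation we may therefore assume
$$
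T(0)=(\sqrt{1-\eps^4},\,\eps^2),\qquad T'(0)=(2i\eps,\,0),\qquad |\eps|\le3^{-1/4}.
$$
Conversely, these initial values define a solution of \eqref{ode} that is analytic in $(\eps,t)$. It is the tangent of the Willmore curve
$$
\Gamma_\eps:=(\zeta,x),\qquad \zeta:=\tfrac12(u'w-uw'),\qquad x(t):=\int_0^tu .
$$
The quantity $h:=\Im(\bar ww')=2\eps\sqrt{1-\eps^4}$ is constant, and \eqref{ode} gives
\begin{equation}\label{ids}
\begin{gathered}
u'^2=4u-4u^3-h^2,\qquad \bar ww'=-uu'+ih,\\
2\bar w\zeta=u'-ihu,\qquad |\zeta|^2=u-h^2/4\le1 .
\end{gathered}
\end{equation}
The curvature of $\Gamma_\eps$ is $2\sqrt u$ and its torsion is $h/(2u)$. Replacing $\eps$ by $-\eps$ conjugates $w$ and $\zeta$. Moreover $u$ is even in $t$, $w(-t)=\bar w(t)$ and $\zeta(-t)=-\bar\zeta(t)$.

Thus the nonstraight Willmore curves are the curves similar to an arc of some $\Gamma_\eps$. Let such an arc have chord vector $\Delta$, with last component $\Delta_3>0$ and length $R:=\|\Delta\|$. Then $\Delta_3\le R\le\Delta_3+2$, and the similar curve from $A$ to $B$ has energy
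\begin{equation}\label{energy}
W=2R\Delta_3/\|B-A\| .
\end{equation}

The planar curves correspond to $\eps=0$. Here $\zeta=y$, $w=y'$ and $u=y^2$, where $y''=-2y^3$, $y(0)=0$, $y'(0)=1$. The function $y$ is $2\omega$-antiperiodic and satisfies $y'^2+y^4=1$. We have $y(t)=Y(x(t))$, where $Y=F^{-1}$ on $[-c,c]$ and $Y(x+\ell)=-Y(x)$. The curve $x\mapsto(x,-Y(x))$ has signed curvature $2Y$.

\begin{prop}\label{P1}
There are analytic functions $P>0$, $X>0$ and $\Phi$ on $[-3^{-1/4},3^{-1/4}]$ such that $u$ is $P$-periodic and
$$
w(t+P)=e^{i\Phi}w(t),\qquad\zeta(t+P)=e^{i\Phi}\zeta(t),\qquad x(t+P)=x(t)+X .
$$
For $|\eps|<3^{-1/4}$ the function $u$ is strictly increasing on $[0,P/2]$. Furthermore $P(0)=2\omega$ and
\begin{equation}\label{XPhi}
X=\ell+\tfrac12\omega\eps^2+O(\eps^4),\qquad\Phi=\pi+2\omega\eps-\tfrac74\ell\eps^3+O(\eps^5).
\end{equation}
If $O_k$ denotes an analytic function of $(\eps,t)$ vanishing to order $k$ at the origin, then
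\begin{equation}\label{taylor}
\begin{gathered}
u=\eps^2+t^2+O_6,\qquad w=1+2i\eps t+O_4,\\
\zeta=t+i\eps(t^2-\eps^2)+O_5,\qquad x=O_3 .
\end{gathered}
\end{equation}
\end{prop}

The proof is given in Appendix A.

\section{The Navier problem}\label{S3}

\subsection{Reduction to one equation}

Every solution of \eqref{Nav} is the image of an arc $\{(x,-Y(x)):p\le x\le q\}$ under an orientation preserving similarity. The pair $(p,q)$ is unique up to a common shift by $2\ell\Z$, and it determines the similarity. The conditions on the curvature read
$$
2RY(p)=K,\qquad Y(q)=\rho Y(p).
$$
So we may take $p\in(0,\ell)$. Put $z:=Y(p)\in(0,1]$. Then $p=F(z)$ if $p\le c$, and $p=\ell-F(z)$ if $p\ge c$. The second condition holds exactly for
$$
q=q_m(p):=m\ell-F(\sigma_mz),\qquad m\in\Z .
$$
The inequality $q_m(p)>p$ fails for $m\le0$. It holds for $m\geq1$, except when $m=\rho=1$ and $p\ge c$. Hence the solutions correspond to the roots of
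\begin{equation}\label{g}
g_m(p):=2z\big((q_m(p)-p)^2+(1-\rho)^2z^2\big)^{1/2}=K\qquad(m\ge1,\ 0<p<\ell).
\end{equation}
The excluded case contributes no roots, since $g_m$ vanishes there. The zeros of $Y$ are $\ell\Z$ and its critical points are $c+\ell\Z$. So a solution has order $m$ exactly when $m\ell-c<q\le m\ell+c$. A root of \eqref{g} therefore gives a solution of order $m$, unless $\sigma_m=1$ and $p=c$, in which case $q_m(c)=q_{m-1}(c)$.

\begin{prop}\label{P2}
Let $m\ge1$, $|\sigma|\le1$ and $D(z):=m\ell-F(z)-F(\sigma z)$. On $(0,1)$ the function $D$ is positive and nonincreasing, and $D^2$ is concave.
\end{prop}

\begin{proof}
The first two claims hold because $F<c$ on $(0,1)$ and $F'(z)\geq F'(\sigma z)$. We have $zF''=2F'/(1-z^4)$ and
$$
c-F(z)\ge\int_z^1\frac{t^3\,dt}{\sqrt{1-t^4}}=\frac12\sqrt{1-z^4}.
$$
Hence $(c-F)F''\ge z/(1-z^4)\ge F'^2$, which means that $(c-F)^2$ is concave.

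Let $\sigma\ge0$. Then $D=(m-1)\ell+(c-F(z))+(c-F(\sigma z))$ is a sum of nonnegative functions with concave squares. The product of two such functions is the geometric mean of two concave functions, so it is concave. Thus $D^2$ is concave.

Let $\sigma<0$ and $N(z):=F(z)-F(|\sigma|z)$. Then $D=m\ell-N\ge c\ge\frac12$ and $0\le N'\le F'$. Moreover
$$
zN''=\frac{2F'(z)}{1-z^4}-\frac{2|\sigma|F'(|\sigma|z)}{1-\sigma^4z^4}\ge\frac{2N'}{1-z^4}.
$$
Therefore $DN''\ge N'/(z(1-z^4))\ge N'F'\ge N'^2$, that is, $(D^2)''\le0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\subsubsection{Proof of Theorem \ref{T1} (i) -- The number of solutions}

For $p\ge c$ the difference $q_m-p=(m-1)\ell+F(z)-F(\sigma_mz)$ is nondecreasing in $z$. So $g_m$ decreases strictly to $0$ on $[c,\ell)$, except for $m=\rho=1$, when it vanishes there.

For $p<c$ we have $q_m-p=D(z)$ with $\sigma=\sigma_m$, and
$$
\phi(z):=\frac1{8z^3}\frac{d}{dz}g_m^2=\frac{D^2}{z^2}+\frac{(D^2)'}{2z}+2(1-\rho)^2 .
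$$
Proposition \ref{P2} yields
$$
\phi'=-\frac{2D^2}{z^3}+\frac{(D^2)'}{2z^2}+\frac{(D^2)''}{2z}<0 .
$$
Since $\phi(0+)=+\infty$, there is $p_m^*\in(0,c]$ such that $g_m$ increases strictly from $0$ to $\mu_m$ on $(0,p_m^*]$ and then decreases strictly until it reaches $0$. If $\sigma_m=-1$, then $D$ is constant and $p_m^*=c$. If $\sigma_m>-1$, then $p_m^*<c$. Indeed, either $D(1)>0$ and $\phi(1-)=-\infty$, or $m=\rho=1$ and $g_m(c)=0$.

Next, $q_{m+1}-q_m=\ell+2F(\sigma_mz)$ is positive unless $\sigma_mz=-1$. This gives $\mu_m<\mu_{m+1}$ if $\sigma_m>-1$. If $\sigma_m=-1$, then $\sigma_{m+1}=1$ and
\begin{equation}\label{cross}
\mu_m=g_m(c)=g_{m+1}(c)<\mu_{m+1}.
\end{equation}
Also $\mu_m\ge g_m(c)\ge2(m-1)\ell\to\infty$.

Consequently \eqref{g} has two roots $p_m^-<p_m^*<p_m^+$ if $K<\mu_m$, the single root $p_m^\pm=p_m^*$ if $K=\mu_m$, and no root otherwise. Let $\gamma_m^\pm$ be the corresponding solutions. They have order $m$ unless $\sigma_m=1$ and $p_m^+=c$. By \eqref{cross} this is the exception named in the theorem.

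\subsubsection{Proof of Theorem \ref{T1} (ii) -- The order of the energies}

From \eqref{energy} and $R=K/(2z)$ we obtain
$$
W^2\|B-A\|^2=\frac{K^4}{4z^4}-(1-\rho)^2K^2 .
$$
So $W$ is a strictly decreasing function of $z$, and it suffices to compare the numbers $z_m^\pm:=Y(p_m^\pm)$.

Let $K<\mu_m$. If $p_m^+\le c$, then clearly $z_m^+>z_m^-$. If $p_m^+>c$, then $g_m(\ell-p_m^+)>g_m(p_m^+)=K$. Hence $p_m^-<\ell-p_m^+<c$, and again $z_m^+>z_m^-$.

For the second inequality let $p\le c$ and $N:=F(z)+F(\sigma_mz)\geq0$. Then
$$
q_m(p)-p=m\ell-N,\qquad q_{m+1}(\ell-p)-(\ell-p)=m\ell+N,
$$
and $N=0$ if and only if $\sigma_m=-1$. Taking $p=p_m^-$ gives $g_{m+1}(\ell-p_m^-)\ge K$. As $g_{m+1}$ is strictly decreasing on $[c,\ell)$, we find $p_{m+1}^+\ge\ell-p_m^-\ge c$. Thus $z_{m+1}^+\le z_m^-$, with equality exactly when $\sigma_m=-1$.

Finally, $W(\gamma_{m_0}^+)=W(\gamma_{m_0}^-)$ forces $K=\mu_{m_0}$, and then the two curves coincide. If $\gamma_{m_0+1}^+$ has the same energy too, then $\sigma_{m_0}=-1$ and by (i) it is again the same curve. All other solutions have larger energy.

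\subsubsection{Proof of Theorem \ref{T1} (iii) -- Symmetry}

An arc is axially symmetric if and only if $p+q$ is an odd multiple of $\ell$. It is pointwise symmetric if and only if $p+q$ is an even multiple of $\ell$. These cases require $\rho=1$ and $\rho=-1$, respectively.

Let $|\rho|=1$. If $\sigma_m=-1$, then $p+q_m(p)\in\ell\Z$ exactly for $p\ge c$. So $\gamma_m^+$ is symmetric, and $\gamma_m^-$ is nonsymmetric exactly when $K<\mu_m$. If $\sigma_m=1$, then $p+q_m(p)\in\ell\Z$ exactly for $p\le c$. So $\gamma_m^-$ is symmetric, and $\gamma_m^+$ is nonsymmetric exactly when $K<g_m(c)$. Here $g_m(c)=\mu_{m-1}$ for $m\ge2$, and $g_1(c)=0$. \qed

\subsection{Proof of Theorem \ref{T3}}

Assume $\|B-A\|=1$. For $r>0$ put $u_i:=\kappa_i^2/(4r^2)$ and $h:=\tau\kappa_1^2/(2r^3)$. If $r\ge r_0$ with $r_0$ large, then $h$ determines a small $\eps$, and $4u_i-4u_i^3-h^2>0$. So there are $s,t\in(0,P/2)$, continuous in $r$, with $u(s)=u_1$ and $u(t)=u_2$. After scaling by $1/r$, the arc $\Gamma_\eps|_{[s,jP+t]}$ has the required curvatures and torsion. Its chord length $R_j(r)$ before scaling is continuous in $r$ and lies between $(j-1)\min X$ and $(j+1)\max X+2$. For each large $j$ the intermediate value theorem gives an $r$ with $R_j(r)=r$. By \eqref{energy} the energies tend to infinity. \qed

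\section{The Dirichlet problem}\label{S4}

\subsection{Reduction to three equations}

The following result is proved in Appendix B.

\begin{prop}\label{P3}
If $\max\{\theta_1,\theta_2\}\ge\pi/2$, then the solutions of \eqref{Dir} below any given energy fall into finitely many congruence classes.
\end{prop}

To prove Theorem \ref{T2} it thus remains to show that the energies of the solutions are bounded in cases (a)--(c) and unbounded otherwise. Reversing the curve, we may assume $\theta_1\ge\theta_2$.

Consider the arc $\Gamma_\eps|_{[s,jP+t]}$ with end tangents $T_1,T_2$. Every arc is congruent to one of this form with $|s|,|t|\le P/2$, and for bounded $s,t$ the energy \eqref{energy} tends to infinity exactly when $j\to\infty$. Triples of vectors with equal Gram matrices are isometric. So the arc is similar to a solution of \eqref{Dir} if and only if
\begin{equation}\label{three}
T_1\cdot\Delta=R\cos\theta_1,\qquad T_2\cdot\Delta=R\cos\theta_2,\qquad T_1\cdot T_2=\cos\psi ,
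\end{equation}
where $\eps=0$ is required if $n=2$. Let $\alpha:=j\Phi$, and write $u_1,u_1'$ and $u_2,u_2'$ for the values of $u,u'$ at $s$ and at $t$. By \eqref{ids} and Proposition \ref{P1},
\begin{equation}\label{prod}
\begin{aligned}
\Delta&=\big(e^{i\alpha}\zeta(t)-\zeta(s),\ \Delta_3\big),\qquad \Delta_3=jX+x(t)-x(s),\\
T_1\cdot\Delta&=u_1\Delta_3-\tfrac12u_1'+\Re\big(e^{i\alpha}\bar w(s)\zeta(t)\big),\\
T_2\cdot\Delta&=u_2\Delta_3+\tfrac12u_2'-\Re\big(e^{-i\alpha}\bar w(t)\zeta(s)\big),\\
T_1\cdot T_2&=u_1u_2+\Re Z,\qquad Z:=e^{i\alpha}\bar w(s)w(t).
\end{aligned}
\end{equation}
Since $u\ge0$ and $|\zeta|\le1$, we have $T_1\cdot\Delta\ge-2$. In case (a) this bounds $R$ and hence the energy. From now on let $\theta_1\le\pi/2$.

We shall use the scaling $\delta:=1/(j\ell)$ and $\eps=\delta\beta$. For bounded $\beta$, \eqref{XPhi} gives
\begin{equation}\label{scal}
\begin{aligned}
\alpha&=j\pi+\lambda\beta-\tfrac74\delta^2\beta^3+O(\delta^4),\\
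jX&=\delta^{-1}\big(1+\tfrac14\lambda\delta^2\beta^2+O(\delta^4)\big).
\end{aligned}
\end{equation}
Both $\alpha-j\pi$ and $\delta jX$ are analytic functions of $(\delta,\beta)$, also at $\delta=0$. Once the parity of $j$ is fixed, we may therefore treat $\delta$ as a continuous parameter. If \eqref{three} can be solved for all small $\delta>0$, the energies are unbounded.

\subsection{Linearly dependent data}

Let $V_1,V_2,B-A$ lie in a plane, and let $\vartheta_i\in[-\frac\pi2,\frac\pi2]$ be the oriented angle from $B-A$ to $V_i$. We use the curve $t\mapsto(x(t),y(t))$ for $\eps=0$. Its tangent angle is $\vartheta=\arcsin y'$. The angle $\chi(s,t)$ of the chord over $[s,t]$ lies in $(-\frac\pi2,\frac\pi2)$ and has the sign of $y(t)-y(s)$.

Choose signs $\varsigma_i=\pm1$ with $\varsigma_i\vartheta_i\ge0$. Choose intervals $I_1$ and $I_2$ between consecutive zeros of $y$, with $I_2$ far to the right of $I_1$, such that $\varsigma_2y\ge0$ on $I_1$ and $\varsigma_1y\le0$ on $I_2$. On $I_1\times I_2$ put
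$$
f_1:=\varsigma_1\big(\vartheta(s)-\chi(s,t)-\vartheta_1\big),\qquad f_2:=\varsigma_2\big(\vartheta(t)-\chi(s,t)-\vartheta_2\big).
$$
At the two end points of $I_i$ we have $y=0$, hence $\varsigma_i\chi\le0$. At one of them $\varsigma_i\vartheta=\pi/2$, so $f_i\ge0$. At the other one $\varsigma_i\vartheta=-\pi/2$, so $f_i<0$. By the Poincar\'e--Miranda theorem $f_1$ and $f_2$ have a common zero, which gives a planar solution. Its energy tends to infinity as $I_2$ moves to the right.

This settles $n=2$. From now on $V_1,V_2,B-A$ are linearly independent, which means
\begin{equation}\label{indep}
|\cos\psi-\cos\theta_1\cos\theta_2|<\sin\theta_1\sin\theta_2 .
\end{equation}

\subsection{The cases without a threshold}

Let $j$ be even.

{\it 1st case: $\theta_1<\pi/2$.} We divide the first two equations in \eqref{three} by $R$. At $\delta=0$ the system becomes
$$
y(s)^2=\cos\theta_1,\quad y(t)^2=\cos\theta_2,\quad y(s)^2y(t)^2+y'(s)y'(t)\cos\lambda\beta=\cos\psi .
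$$
Take $s,t\in(0,\omega)$ solving the first two equations. Then $y'(s)y'(t)=\sin\theta_1\sin\theta_2$, and by \eqref{indep} the third equation has a solution with $\sin\lambda\beta\ne0$. The Jacobian with respect to $(s,t,\beta)$ is triangular and invertible. So the implicit function theorem solves \eqref{three} for small $\delta$.

{\it 2nd case: $\theta_2<\theta_1=\pi/2$ and $\psi\ne\pi/2$.} Put $s=\sqrt\delta\,\xi$, and divide only the second equation by $R$. By \eqref{taylor} the system is analytic in $\sqrt\delta$, and at $\delta=0$ it becomes
$$
\xi^2+y(t)\cos\lambda\beta=0,\qquad y(t)^2=\cos\theta_2,\qquad y'(t)\cos\lambda\beta=\cos\psi .
$$
Choose $t$ with $y(t)=\sqrt{\cos\theta_2}$ and $y'(t)\cos\psi<0$. By \eqref{indep} the last equation has a solution with $-1<\cos\lambda\beta<0$. The first one then has a solution $\xi>0$. Again the Jacobian is triangular and invertible.

\subsection{The threshold $\theta_*$}

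Let $\theta_1=\psi=\pi/2$ and $\theta:=\theta_2\in(0,\pi/2)$. Put $\beta_*:=\pi/(2\lambda)=\frac12\cot(\theta_*/2)$. Then
\begin{equation}\label{bstar}
\beta_*^2-\beta_*\cot\theta_*=\tfrac14,\qquad\beta_*(2\beta_*-\cot\theta_*)=\frac{\beta_*}{\sin\theta_*}=\beta_*^2+\tfrac14 .
\end{equation}
If $T_1\cdot T_2=0$ and $u_2<1$, then $\Re Z=-u_1u_2$ and $(\Im Z)^2=1-u_1^2-u_2^2$. Inserting $\zeta=w(u'-ihu)/(2(1-u^2))$ into \eqref{prod} we get
\begin{equation}\label{star}
T_1\cdot\Delta=u_1\Delta_3-\frac{u_1'}2+\frac{hu_2\Im Z-u_1u_2u_2'}{2(1-u_2^2)} .
\end{equation}

{\it 1st step: Unbounded energies imply $\theta\le\theta_*$.} Take solutions with $j\to\infty$ and $|s|,|t|\le P/2$. The second equation in \eqref{three} gives $u_2\to\cos\theta$. By \eqref{ids} we have $|u_1'|,|h|\le2\sqrt{u_1}$. So \eqref{star} gives $u_1\Delta_3=O(\sqrt{u_1})$, that is, $u_1=O(\delta^2)$. As $u$ increases from $\eps^2$ on $[0,P/2]$, this forces $\eps,s\to0$. By \eqref{taylor} we then have $\eps=\delta\beta$ and $s=\delta\xi$ with $\beta,\xi$ bounded.

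We pass to a subsequence along which $\beta,\xi,t$ converge. In the limit, $\Re Z=0$ gives $\cos\lambda\beta=0$, so $|\beta|\ge\beta_*$. Dividing \eqref{star} by $\delta$ we get $\beta^2+\xi^2-\xi\pm\beta\cot\theta=0$. Therefore
$$
\cot\theta\ge|\beta|-\frac1{4|\beta|}\ge\beta_*-\frac1{4\beta_*}=\cot\theta_* .
$$

{\it 2nd step: The energies are unbounded if $\theta\le\theta_*$.} Let $j$ be odd, and let $s=\delta\xi$ with $\xi\in[\frac12,\xi_0]$ for a large constant $\xi_0$. Define $t_0\in(0,\omega)$ by $y(t_0)^2=\cos\theta$. At $\delta=0$ the last two equations in \eqref{three} become $y(t)^2=\cos\theta$ and $y'(t)\cos\lambda\beta=0$. They are nondegenerate at $(t_0,\beta_*)$. So they determine $(t,\beta)$ as smooth functions of $(\delta,\xi)$, with $\Im Z\to-\sin\theta$. It remains to find a zero of $G:=T_1\cdot\Delta/\delta$ in the variable $\xi$. By \eqref{star},
$$G=\beta_*^2+\xi^2-\xi-\beta_*\cot\theta+O(\delta).$$
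For small $\delta$ this is positive at $\xi_0$. If $\theta<\theta_*$, it is negative at $\xi=\frac12$ by \eqref{bstar}, and we are done.

For $\theta=\theta_*$ we need the next order. In the following, $x,y,u,u'$ without index are the values at $\eps=0$ and $t=t_0$. Since $\zeta(s)=O(\delta)$ and $R=\Delta_3+O(\delta)$, the second equation in \eqref{three} gives
$$u_2=\cos\theta-\tfrac12\delta u'+O(\delta^2).$$
We have $(\arg w)'=h/|w|^2$. Hence $\arg Z=\pi+\lambda\beta+2\delta\beta I+O(\delta^2)$ with $I:=\int_0^{t_0}(1-y(r)^4)^{-1}dr$. So the third equation gives
$$\beta=\beta_*(1-2\delta I/\lambda)+O(\delta^2).$$
Finally $\Delta_3=\delta^{-1}+x+O(\delta)$. At $\xi=\frac12$ we obtain from \eqref{star} and \eqref{bstar}
\begin{align*}
G&=\big(\beta^2+\tfrac14\big)\Big(1+\delta x-\frac{\delta uu'}{2\sin^2\theta}\Big)-\frac12-\beta\Big(\cot\theta-\frac{\delta u'}{2\sin^3\theta}\Big)+O(\delta^2)\\
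&=\delta\big(\beta_*^2+\tfrac14\big)\Big(x-\frac{2I}\lambda+\frac{u'}{2(1+u)}\Big)+O(\delta^2).
\end{align*}
Now $x=F(y)\le\frac13y\cot\theta_*$ and $I\ge t_0\ge y$, while $u'/(2(1+u))=y\tan(\theta_*/2)=y\lambda/\pi$. The last bracket is therefore at most
$$
y\Big(\frac{\cot\theta_*}3-\frac2\lambda+\frac\lambda\pi\Big)<y\,(0.13-0.91+0.70)<0 .
$$
So $G$ changes sign in this case as well.

\subsection{The threshold $\psi_*$}

Let $\theta_1=\theta_2=\pi/2$ and $0<\psi<\pi$, and put $b:=\cos^2(\psi/2)$. We set $s=\delta\xi_1$, $t=-\delta\xi_2$ and $G_i:=T_i\cdot\Delta/\delta$. For bounded $\beta,\xi_1,\xi_2$ and $\{i,k\}=\{1,2\}$, the formulas \eqref{taylor}, \eqref{prod} and \eqref{scal} give
\begin{align}
G_i&=(\beta^2+\xi_i^2)\big(1+\tfrac14\lambda\delta^2\beta^2\big)-\xi_i-\xi_k\cos\alpha\notag\\
&\qquad-\delta^2\beta(\xi_k^2-\beta^2+2\xi_1\xi_2)\sin\alpha+O(\delta^4),\label{Gi}\\
T_1\cdot T_2&=\cos\big(\alpha-2\delta^2\beta(\xi_1+\xi_2)\big)+O(\delta^4).\label{TT}
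\end{align}

{\it 1st step: The energies are unbounded if $\psi<\psi_*$.} Let $j$ be even and $\xi_1=\xi_2=\xi$. The symmetries of $w$ and $\zeta$ give $G_1=G_2$ exactly. At $\delta=0$ the two remaining equations are
$$\cos\lambda\beta=\cos\psi,\qquad \beta^2+(\xi-b)^2=b^2 .$$
Since $\psi<\psi_*$ means $\psi/\lambda<b$, they have a nondegenerate solution with $\beta=\psi/\lambda$. The implicit function theorem applies.

{\it 2nd step: Unbounded energies imply $\psi<\psi_*$.} Take solutions with $j\to\infty$ and $|s|,|t|\le P/2$. From $T_i\cdot\Delta=0$ and $|\zeta|^2\le u$ we get $u_i\Delta_3\le\sqrt{u_1}+\sqrt{u_2}$. Hence $u_1,u_2=O(\delta^2)$, and as before $\beta,\xi_1,\xi_2$ are bounded. We may assume that they converge. Replacing $\eps$ by $-\eps$ if necessary, \eqref{TT} yields
\begin{equation}\label{al}
\alpha\equiv\psi+2\delta^2\beta(\xi_1+\xi_2)+O(\delta^4)\pmod{2\pi}.
\end{equation}
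In the limit we have $\lambda\beta\in\psi+\pi\Z$, and $G_1+G_2=0$ becomes
$$
2(\beta^2-b^2)+(\xi_1-b)^2+(\xi_2-b)^2=0 .
$$
Hence $\min\{\psi,\pi-\psi\}\le\lambda|\beta|\le\lambda b$. For $\psi\ge\pi/2$ this is impossible, because then
$$\lambda b\le\tfrac14\lambda(\pi-\psi)^2\le\tfrac18\lambda\pi(\pi-\psi)<\pi-\psi .$$
So $\psi<\pi/2$ and $\psi\le\lambda b$, that is, $\psi\le\psi_*$.

Suppose $\psi=\psi_*$. Then $\lambda b=\psi$, and $\beta,\xi_1,\xi_2$ all converge to $b$. Comparing \eqref{al} with \eqref{scal} we find
$$
\lambda(\beta-b)=\delta^2\big(4b^2+\tfrac74b^3\big)+o(\delta^2),\qquad\cos\alpha=\cos\psi-4\delta^2b^2\sin\psi+o(\delta^2).
$$
In particular $\beta>b$ for large $j$. Then \eqref{Gi} gives
\begin{align*}
G_1+G_2&=2(\beta^2-b^2)+(\xi_1-b)^2+(\xi_2-b)^2\\
&\qquad+\delta^2(\lambda b^4+4b^3\sin\psi)+o(\delta^2)>0,
\end{align*}
a contradiction. This completes the proof of Theorem \ref{T2}. \qed

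\section*{Appendix A -- Proof of Proposition \ref{P1}}

{\it 1st step: $P$ and $X$.} Let $r:=\eps^2$ and $r_+:=\frac12(\sqrt{4-3r^2}-r)$. Then
$$4u-4u^3-h^2=4(u-r)(r_+-u)(u+r+r_+).$$
So $u$ increases from $r$ to $r_+$ during half a period. The substitution $u=r+(r_+-r)\eta^2$ with $0\le\eta\le1$ gives
\begin{align*}
dt&=\frac{d\eta}{\sqrt{(1-\eta^2)(2r+r_++(r_+-r)\eta^2)}}\\
&=\Big(1-\frac{3r}4\,\frac{1-\eta^2}{1+\eta^2}+O(r^2)\Big)\frac{d\eta}{\sqrt{1-\eta^4}} .
\end{align*}
Thus $P:=2\int dt$ and $X:=2\int u\,dt$ are positive and analytic in $r$. This includes $r=r_+$, where $u$ is constant and $\Gamma_\eps$ is a helix. Integrating the derivative of $\eta\sqrt{(1-\eta^2)/(1+\eta^2)}$ shows that
$$
\int_0^1\frac{1-\eta^2}{1+\eta^2}\frac{d\eta}{\sqrt{1-\eta^4}}=c,\qquad\text{hence}\qquad\int_0^1\frac{\eta^2(1-\eta^2)}{1+\eta^2}\frac{d\eta}{\sqrt{1-\eta^4}}=\omega-2c .
$$
Using $r_+-r=1-\frac32r+O(r^2)$ we obtain
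$$P=2\omega-\tfrac34\ell r+O(r^2),\qquad X=\ell+\tfrac12\omega r+O(r^2).$$

{\it 2nd step: $\Phi$.} By \eqref{ids} the pair $(w(P),w'(P))$ equals $e^{i\Phi}(w(0),w'(0))$ with $\Phi$ analytic and $\Phi(0)=\pi$. This gives the asserted quasi-periodicity. To expand $\Phi$ we use the classical reduction of the spherical pendulum to Lam\'e's equation. Multiplying by $\bar w$ and using \eqref{ids}, one checks that $\zeta''-ih\zeta'+2u\zeta=0$. So $f:=e^{-iht/2}\zeta$ satisfies
$$
f''+(2u+h^2/4)f=0,\qquad f(0)=-i\eps^3,\qquad f'(0)=(1-\eps^4)^{3/2}.
$$
Hence $\Im f=-\eps^3f_0$, where $f_0$ solves the same real equation with $f_0(0)=1$ and $f_0'(0)=0$. The imaginary part of $f'(P)=e^{i(\Phi-hP/2)}f'(0)$ reads
$$
\sin(\Phi-\pi-hP/2)=\eps^3(1-\eps^4)^{-3/2}f_0'(P).
$$
For $\eps=0$ differentiation shows that $f_0=y'+xy$, so $f_0'(P)=-\ell$. Since $f_0'(P)$ is even in $\eps$, we get $\Phi=\pi+hP/2-\ell\eps^3+O(\eps^5)$. Together with the expansion of $P$ this proves \eqref{XPhi}.

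{\it 3rd step: The expansions \eqref{taylor}.} By \eqref{ode} we have $u=O_2$. Then $u''=2+O_4$ and $w''=O_2$. Integrating twice gives the formulas for $u$ and $w$, and those for $\zeta$ and $x$ follow from their definitions. \qed

\section*{Appendix B -- Proof of Proposition \ref{P3}}

Normalize $\nu:=B-A$ to be a unit vector. The segment is not a solution. Every solution satisfies $J\cdot V_i\ge0$ and $J\cdot\nu>0$ by \eqref{pend}, so there is none if some $V_i$ equals $-\nu$. We may therefore assume $\pi/2\le\theta_1<\pi$.

We describe arcs as $\Gamma_\eps|_{[s,s+a]}$ with $0\le s\le\max P$. For a solution the total curvature is at least $\pi/2$, so $a\ge\pi/4$. An energy bound gives an upper bound $a_0$ for $a$. The triples $(\eps,s,a)$ with $a\le a_0$ that satisfy \eqref{three} thus form a compact semianalytic set. Such a set is a finite union of connected analytic manifolds \cite{BM}. It is therefore enough to show that the arcs along any analytic path in this set are congruent.

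We rescale and rotate the arcs along the path so that they solve one fixed Dirichlet problem in $\R^3$. As they are critical points, their energy $W$ is constant. If $|\eps|\equiv3^{-1/4}$, they are arcs of a fixed helix. Their energy is then a nonconstant analytic function of $a$, so $a$ is constant and we are done. Otherwise we restrict to a part of the path where $|\eps|<3^{-1/4}$. We suppose that $(\eps,s,a)$ is not constant and derive a contradiction. Put $H:=h^2$, and let $(u_i,v_i)$ be the values of $(u,u')$ at the two ends. These are points $\pi_1,\pi_2$ of the elliptic curve
$$\mathcal E_H:\quad v^2=4u-4u^3-H .$$

{\it 1st step: The path lies on an algebraic curve.} Let $\bm_1,\bm_2$ be the end values of $T\times T'$ on the rescaled curve. From $(T\times T')'=T\times J$ and \eqref{pend} we get $\bm_2-\bm_1=\nu\times J$ and
$$
J=W\nu+(\bm_2-\bm_1)\times\nu,\qquad\|\bm_i\|^2=2J\cdot V_i\quad(i=1,2).
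$$
So $(\bm_1,\bm_2)$ lies on two quadrics in the three-dimensional space given by $\bm_i\perp V_i$ and $\bm_1\cdot\nu=\bm_2\cdot\nu$. On this space each of the forms $\|\bm_1\|^2,\|\bm_2\|^2$ has a nontrivial real zero, but they have no common one. Hence they are not proportional. They have no common complex linear factor either, since such a factor would have a nontrivial real zero. Thus the complex intersection of the two quadrics has dimension at most one. Moreover
$$
2R^2=\|J\|,\qquad\Delta_3=\frac W{2R},\qquad u_i=\frac{J\cdot V_i}{\|J\|},\qquad v_i=\frac{J\cdot(\bm_i\times V_i)}{R\|J\|}.
$$
So $u_i,v_i,\Delta_3$ and $H$ are algebraic functions of $(\bm_1,\bm_2)$, and they are not all constant. They are therefore meromorphic functions on a compact connected Riemann surface $S$, restricted to a nonconstant analytic arc in $S$.

{\it 2nd step: $H$ is not constant.} Suppose it is. Then $\eps$ is constant, and $\pi_1,\pi_2:S\to\mathcal E_H$ are holomorphic maps. Let $\varpi:=du/v$. Along the arc we have
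$$da=\pi_2^*\varpi-\pi_1^*\varpi=:\varphi,\qquad d\Delta_3=\pi_2^*(u\varpi)-\pi_1^*(u\varpi),$$
and the second identity extends to all of $S$. The form $u\varpi$ has no residue. By Legendre's relation its cohomology class is $c_1[\varpi]+c_2[\bar\varpi]$ with $c_2\ne0$. Hence $c_1\varphi+c_2\bar\varphi$ has no periods on $S$. Since $\varphi$ is holomorphic, it vanishes.

So $a$ is constant and $s$ is not. By analyticity, $W$ and the three angles are then the same for all $s\in\R$. We have $\partial_sR=\cos\theta_2-\cos\theta_1$, and $R$ is periodic in $s$. Thus $R$ is constant, and so is $\Delta_3$. This gives $u(s+a)=u(s)$ for all $s$, so $a=jP$ for some $j$. Now \eqref{prod} with $t=s$ and \eqref{ids} show that
$$
T_1\cdot\Delta=\big(\Delta_3+\tfrac12h\sin\alpha\big)u(s)+\tfrac12(\cos\alpha-1)u'(s)
$$
is constant. The functions $1,u,u'$ are linearly independent. Hence $\cos\alpha=1$ and $\Delta_3=0$, which is absurd.

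{\it 3rd step: The contradiction.} We may now use $H$ as a local parameter. We have $a=\int du/v$ and $\Delta_3=\int u\,du/v$ along a path from $\pi_1$ to $\pi_2$ in $\mathcal E_H$. A direct computation gives the Picard--Fuchs identity
$$
(64-27H^2)\,\partial_H\frac uv=\frac{4-\frac92Hu}v+\partial_u\frac{9Hu^2+8u-6H}v .
$$
We integrate it along the path, deformed so as to avoid $v=0$ in its interior. This shows that
$$(64-27H^2)\frac{d\Delta_3}{dH}-4a+\frac92H\Delta_3$$
is a sum of boundary terms, which are rational in $H,u_i,v_i$ and $du_i/dH$. An end point with $v_i\equiv0$ contributes no term, as one sees by doubling the path there. Hence $a$ extends to a meromorphic function on $S$.

Write $\mathcal E_H=\C/\Lambda_H$. By analytic continuation, $a$ represents the algebraic section $\pi_2-\pi_1$ modulo $\Lambda_H$ outside a finite subset of $S$. It is known that such a single-valued logarithm must vanish, see \cite[Section 3.1]{CNZ}. We include a direct argument.

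Near any $z_0\in S$ there is a primitive period $\Omega\in\Lambda_H$ that is holomorphic at $z_0$, possibly after passing to a root of the local coordinate. This is clear at smooth fibres. At the nodal fibres $27H^2=64$ we take the period of the vanishing cycle. At a pole of $H$ we use that $H^{1/6}\Lambda_H$ has the Weierstrass invariants $(4H^{-2/3},1)$, and in this case $\Omega(z_0)=0$.

If $a/\Omega$ had a pole at $z_0$, it would take all large integer and half-integer values near $z_0$. The integer values would make $\pi_2-\pi_1$ vanish at infinitely many points, hence identically. The half-integer values exclude this. So $a$ is holomorphic on $S$ and vanishes at the poles of $H$. Thus $a\equiv0$, contradicting $a\ge\pi/4$. \qed

\end{document}
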